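# A Short Proof of the Approximation Scheme for Two-dimensional Guillotine Knapsack

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-dimensional guillotine knapsack problem asks for a most profitable subset of $n$ given rectangles that can be cut out of an $N\times N$ square by recursive edge-to-edge cuts. Khan, Maiti, Sharma, and Wiese [SoCG 2021] gave a $(1+\varepsilon)$-approximation algorithm that runs in time $(nN)^{O_\varepsilon(1)}$ and uses $O_\varepsilon(\log(nN))$ stages of cuts, with and without rotations. We give a short, self-contained proof of their theorem. One argument covers arbitrary profits and both variants, and it yields $O_\varepsilon(\log N)$ stages.

The main step is a pigeonhole argument over nested grids. It shows that, apart from constantly many items and a small loss of profit, an optimal packing consists of constantly many groups of parallel strips, each of which is easy to repack.

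## 1 Introduction

Machines that cut glass, wood, or metal often can only split a rectangular piece into two along an axis-parallel line. Such a cut is called a *guillotine cut*. In the two-dimensional guillotine knapsack problem (2GGK) we are given a square $K$ of integral side length $N$ and $n$ rectangular *items*. Item $i$ has a positive integral width $w(i)$, height $h(i)$, and profit $p(i)$. We must place a subset of maximum profit in $K$, axis-parallel and without overlap, so that guillotine cuts can separate the items without cutting any of them. In the variant 2GGK(R), items may be rotated by 90 degrees. A packing has $k$ *stages* if its cuts can be made in $k$ rounds of parallel cuts, followed by trimming of waste [9].

For a long time the best known ratio for 2GGK was $3+\varepsilon$ [10]. Abed et al. [1] gave a quasi-polynomial time approximation scheme for unit profits and quasi-polynomially bounded data. Khan, Maiti, Sharma, and Wiese [14] then obtained a pseudo-polynomial time approximation scheme for arbitrary profits.

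Their proof classifies the items by size and partitions $K$ into boxes and L-shaped compartments. It repacks these with Steinberg's algorithm and with a resource augmentation lemma, whose proof has to be reworked for guillotine cuts. The small items are then reinserted by an area argument, and a further recursion extends the construction from unit to arbitrary profits. The algorithm combines an L-packing algorithm, a PTAS for generalized assignment, color coding, and several rounds of guessing and rounding.

### 1.1 Our contribution

We reprove the theorem of [14] in full (Theorem 6). The only results used without proof are the existence of small perfect hash families and basic linear programming. Three observations make the proof short.

1. **A grid selects the important cuts.** We keep the pieces of the optimal cutting sequence that contain a grid point. Every strip cut away from them avoids all grid lines of one direction. A refined grid therefore hits, for the first time, each item that is too thick for its group of strips, and this can happen to an item only twice. This argument replaces both the global size classification and the recursion for arbitrary profits.
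2. **Only profiles matter.** Nested strips can be exchanged for any rectangles with a dominated length profile, and the cuts still exist. So we never construct, guess, or pack an L-shaped region.
3. **The algorithm needs only sizes.** It guesses the sizes of $O_\varepsilon(\log N)$ containers and fills them with low-profit items by one linear program. One dynamic program then places the containers and the high-profit items.

Several ingredients come from earlier work. Following nested strips along the optimal cutting sequence is the idea of [14], and Lemma 9 is a variant of their lemma on L-compartments. Discarding the cheapest of several rounds is a standard shifting technique, applied to other grids in [7, 14]. Lemma 8 adapts the strip packing method of Kenyon and Rémila [12], which rests on linear grouping [6]. The plan of guessing logarithmically many box sizes and placing the boxes by color coding is due to Gálvez et al. [8], who build on a guessing technique of Chekuri and Khanna [4]. The split by profit and the density classes also appear in [14]. The three lemmas in the appendix are standard.

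### 1.2 Other related work

Without the guillotine constraint, there is a quasi-polynomial time approximation scheme for quasi-polynomially bounded data [2] and a pseudo-polynomial time $(4/3+\varepsilon)$-approximation [8]. Kar, Khan, and Wiese [11] recently improved the polynomial time ratios of [7] and gave a PTAS for unit profits with rotations. The compartments of [14] were also used for guillotine strip packing [13]. We know of no other proof of the theorem of [14].

## 2 Methodology

We assume that $N\ge2$, that $1/\varepsilon$ is a multiple of $12$, and that every item fits into $K=[0,N)^2$. Placed rectangles are products of half-open intervals, which we call their *$x$-range* and *$y$-range*. For a family $A$ of rectangles, $w(A)$, $h(A)$, $a(A)$, and $p(A)$ denote the total width, height, area, and profit.

A *cutting tree* of a rectangle $R$ is a binary tree whose nodes are rectangles, called *pieces*. The root is $R$, and the children of a node arise from it by a guillotine cut. A family of rectangles *fits* into $R$ if they can be placed in distinct leaves of some cutting tree of $R$. The feasible solutions are thus the sets of items that fit into $K$.

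We use two simple facts. First, a family still fits if one member is replaced by a family that fits into that member. Second, if $R$ and all members have integral sides, then all cuts may be assumed integral: round every coordinate down and omit the cuts that become trivial.

### 2.1 Piles and bags

Our structured solutions consist of two kinds of item sets. Both come in a horizontal and a vertical version, and the vertical one is obtained by exchanging widths and heights. Each item in these sets has a fixed orientation.

**Definition 1 (Pile).** A family $A$ *dominates* a family $A'$ *horizontally*, written $A'\preceq_h A$, if for every $x>0$
$$h(\{r\in A' : w(r)\ge x\})\le h(\{r\in A : w(r)\ge x\}).$$
Vertical domination $\preceq_v$ is symmetric. A *pile* is a set of items labeled horizontal or vertical, and domination by a pile refers to that direction.

Domination is transitive and is preserved by disjoint unions.

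**Definition 2 (Bag).** A *horizontal bag* is a set $S$ of items together with a *box* of size $w\times h$, with $w$ integral, such that
$$\alpha<w\qquad\text{and}\qquad 2\beta+\frac{a(S)}{w-\alpha}\le h .$$
Here $\alpha$ and $\beta$ are the largest width and the largest height of an item in $S$.

The inequality lets us split $S$ into any two parts and pack them separately in the box, by Next-Fit-Decreasing-Height (Lemma 11).

**Definition 3 (Structured solution).** A collection of piles, bags, and possibly further rectangles *fits robustly* into $R$ if the following holds. Whenever each pile is replaced by a family that it dominates, and each bag by its box, the resulting rectangles fit into $R$. A *structured solution* is a collection of pairwise disjoint piles and bags that fits robustly into $K$.

For example, a horizontal pile with widths at most $w$ and total height at most $h$ fits robustly into a $w\times h$ rectangle, by stacking.

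### 2.2 From structured solutions to the theorem

Let $OPT$ be an optimal solution. The following two lemmas hold with and without rotations.

**Lemma 4.** There is a structured solution with profit at least $(1-15\varepsilon)p(OPT)$ and at most $q$ piles and bags, where $q$ is computable from $\varepsilon$ alone.

**Lemma 5.** Let $S$ be a most profitable structured solution with at most $q$ piles and bags. In time $(nN)^{O_\varepsilon(1)}$ one can compute a guillotine packing with $O_\varepsilon(\log N)$ stages and profit at least $(1-7\varepsilon)p(S)$.

We prove them in Sections 3 and 4. Together they give profit at least $(1-22\varepsilon)p(OPT)$, and rescaling $\varepsilon$ yields the theorem.

**Theorem 6.** For every $\varepsilon>0$, both 2GGK and 2GGK(R) with arbitrary profits have a deterministic $(1+\varepsilon)$-approximation algorithm with running time $(nN)^{O_\varepsilon(1)}$. The computed packing has $O_\varepsilon(\log N)$ stages.

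By the lower bound in [14], logarithmically many stages are necessary for 2GGK.

## 3 Existence of near-optimal structured solutions

Fix the packing of $OPT$ and a cutting tree for it with integral cuts. All items keep the orientation they have in this packing, so rotations play no role in this section. Put
$$\Gamma=(1/\varepsilon^2+1)^{1/\varepsilon},\qquad \mu=\varepsilon^2/\Gamma .$$

### 3.1 Choosing a grid

A *grid* is a pair $(X,Y)$ of finite sets of reals, both containing $0$. Its *trunk* consists of the pieces that contain a point of $X\times Y$. The root belongs to the trunk, and every inner node of the trunk has a child in the trunk. The trunk has at most $|X||Y|$ leaves.

**Steps and chains.** A trunk node with exactly one child in the trunk is a *step*. Its other child is its *strip*, called horizontal or vertical according to the cut. Each item of $OPT$ lies in a strip or in a leaf of the trunk. A horizontal strip has the same $x$-range as its parent, and this range meets $X$. Since the strip contains no grid point, we get:

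> $(*)$ The $y$-range of a horizontal strip avoids $Y$. Likewise, the $x$-range of a vertical strip avoids $X$.

A *run* is a downward path of steps. Its *outer piece* is its first step, and its *inner piece* is the trunk child of its last step. The outer piece is the disjoint union of the inner piece and the strips of the run. A maximal run is a *chain*. The inner piece of a chain is a leaf or a branching node of the trunk, so there are fewer than $2|X||Y|$ chains.

**Frames and arms.** A *frame* is a run that either is a single step or has an inner piece with at least $1-\varepsilon$ times the area of its outer piece. The horizontal strips of a frame form its *horizontal arm*, and the vertical strips form its *vertical arm*. In both cases of the definition, the narrowest strip of a horizontal arm is at least $1-\varepsilon$ times as wide as the widest. The same holds for the heights in a vertical arm.

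Partition each chain into frames from the top, always taking the longest possible frame. Any two consecutive frames then multiply the area by less than $1-\varepsilon$.

**Active frames.** If a chain has fewer than $8/\varepsilon^2$ frames, we call all of them *active*. Otherwise, group its first $8/\varepsilon^2$ frames into $1/\varepsilon$ *phases* of $8/\varepsilon$ consecutive frames. Each phase multiplies the area by less than $(1-\varepsilon)^{4/\varepsilon}<1/49$. The phase whose strips contain the least profit is *sacrificed*. The frames before it are *active*, and all steps of the chain after it form the *tail*.

In total there are at most $16|X||Y|/\varepsilon^2$ active frames, and the strips of the sacrificed phases contain profit at most $\varepsilon\, p(OPT)$.

Call an item *thick* if it lies in the horizontal arm $A$ of an active frame and has height more than $\mu\,h(A)$, or in the vertical arm $B$ of an active frame and has width more than $\mu\,w(B)$.

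**Lemma 7.** There is a grid with $|X|,|Y|\le O_\varepsilon(1)$ for which the thick items have total profit at most $2\varepsilon\,p(OPT)$.

*Proof.* Start with $X_0=Y_0=\{0\}$. Given $(X_t,Y_t)$, consider the horizontal arm $A$ of an active frame of this grid. The $y$-ranges of its strips make up at most two intervals, of total length $h(A)$. In each interval take the lower endpoint and further points at spacing $\mu\,h(A)$. These are at most $1/\mu+2$ points in total. Let $Y_{t+1}$ be $Y_t$ together with these points for all such arms. Define $X_{t+1}$ in the same way from the vertical arms. Then
$$|X_{t+1}|+|Y_{t+1}|\le |X_t|+|Y_t|+32(1/\mu+2)|X_t||Y_t|/\varepsilon^2,$$
so for $t\le1/\varepsilon$ the sizes are bounded by a computable function of $\varepsilon$.

Suppose an item is thick for $(X_t,Y_t)$. If it lies in a horizontal arm, then its $y$-range meets $Y_{t+1}$ by construction and avoids $Y_t$ by $(*)$. The sets $Y_t$ are nested, so this happens for at most one $t$. The same holds for vertical arms. Hence every item is thick for at most two of the grids with $0\le t<1/\varepsilon$, and one of these grids satisfies the claim. ∎

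### 3.2 Repacking an arm

An arm without thick items can be repacked by linear grouping. Items that are too wide to be moved stay together as one pile.

**Lemma 8.** Let $A$ be a family of strips of total height $H$, with integral widths in $[W',W]$, where $W'$ is an integer and $W'\ge(1-\varepsilon)W$. Suppose the strips contain a set $J$ of non-overlapping items, each of height at most $\mu H$. Then a subset of $J$ with profit at least $(1-12\varepsilon)p(J)$ can be partitioned into a horizontal pile $S_0$ and $O_\varepsilon(1)$ further piles and bags, and there is a family $\mathcal B$ of rectangles, called *blocks*, such that

1. $S_0\cup\mathcal B\preceq_h A$, and
2. the further piles and bags can be distributed among the blocks so that they fit robustly into each block.

*Proof.* Stack the strips. For $y\in[0,H)$, call the horizontal segment across the stack at height $y$ a *row*. Divide $[0,H)$ into $1/(6\varepsilon)$ windows of height $6\varepsilon H$. Each item meets at most two windows, so the items meeting some window have profit at most $12\varepsilon\,p(J)$. Discard these items, and call the rows of that window *free*.

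Call a remaining item *narrow* if its width is at most $\varepsilon W$, *long* if its width exceeds $W'$, and *medium* otherwise. Let $S_0$ be the set of long items. Since $W-W'\le\varepsilon W$, a row that meets a long item meets only narrow items besides it. Call a row *ordinary* if it is not free and meets no long item.

*Rounding.* The medium items have total height less than $H/\varepsilon$, by their area. Imagine them stacked in order of non-decreasing width, and mark the widths found at heights $0,\varepsilon H,2\varepsilon H,\dots$. At most $1/\varepsilon^2$ widths are marked. Round each medium width down to the nearest marked width. For every $x$, the items of width at least $x$ and rounded width less than $x$ are consecutive in the stack and have unmarked widths. Their total height is therefore at most $\varepsilon H$.

*Blocks.* The *configuration* of an ordinary row is the multiset of rounded widths of the medium items that it meets. It has fewer than $1/\varepsilon$ entries, so at most $\Gamma$ configurations occur. For each such configuration $c$, let $w_c$ be the sum of its entries and $h_c$ the measure of its rows.

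Create a block of size $\max(W',w_c)\times h_c$. Cut it into one *column* of size $\omega\times h_c$ for each entry $\omega$ of $c$ and, if $w_c<W'$, a *side box* of size $(W'-w_c)\times h_c$. Create also a *spare block* of size $W'\times6\varepsilon H$.

Give to each long item the rows that it meets, to the block of $c$ the rows with configuration $c$, and to the spare block the free rows. These sets of rows are disjoint. Each rectangle receives rows that are at least as wide as itself and whose measure equals its height. This proves (1).

*Medium items.* Consider them in order of non-increasing width. Put each into a column that is wide enough and has enough unused height, or reject it if there is none. The items of each column form a horizontal pile.

Let $x$ be the width of the last rejected item, and let $f$ be the total height of the medium items of width at least $x$. The columns of width at least $x$ have the same total height as the medium items of rounded width at least $x$, which is at least $f-\varepsilon H$. At the last rejection, each of these at most $\Gamma/\varepsilon$ columns had unused height less than $\mu H$, and all items considered so far had width at least $x$. So the rejected items have total height at most $\varepsilon H+(\Gamma/\varepsilon)\mu H=2\varepsilon H$. They form a horizontal pile in a $W'\times2\varepsilon H$ part of the spare block.

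*Narrow items.* Write $u^+=\max(u,0)$, and give configuration $c$ the capacity
$$\kappa_c=(W'-w_c-\varepsilon W)^+\,(h_c-2\mu H)^+\ \ge\ (W-w_c)h_c-2\varepsilon Wh_c-2\mu WH .$$
Any nonempty set of narrow items of area at most $\kappa_c$ is a horizontal bag with the side box of $c$. Assign the narrow items one by one to configurations with enough unused capacity, rejecting an item if there is none.

If some item is rejected, then every $c$ has unused capacity less than $\mu WH$. Integrating over the rows shows that the narrow items have total area at most $\sum_c(W-w_c)h_c+\varepsilon W h(S_0)$. Since $\sum_c h_c+h(S_0)\le H$, the rejected area is at most
$$2\varepsilon WH+3\Gamma\mu WH\le3\varepsilon WH .$$
Finally, $2\mu H+3\varepsilon WH/(W'-\varepsilon W)\le4\varepsilon H$ because $\varepsilon\le1/12$. So the rejected items form a bag whose box is the remaining $W'\times4\varepsilon H$ part of the spare block. This proves (2). ∎

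### 3.3 Reassembling the packing

The next lemma lets us change the two arms of a frame independently.

**Lemma 9.** Consider a run with outer piece $R$, inner piece $Q$, horizontal strips $A$, and vertical strips $B$. If $A'\preceq_h A$ and $B'\preceq_v B$, then $A'\cup B'\cup\{Q\}$ fits into $R$.

*Proof.* Assign each $r\in A'$ to the *last* step whose strip is horizontal and at least as wide as $r$. Such a step exists by domination. Assign the members of $B'$ symmetrically.

Let $A'_s$ be the members of $A'$ assigned to the first $s$ steps, and let $A_s$ be the horizontal strips of these steps. If $r$ is a narrowest member of $A'_s$, then every strip of $A$ that is at least as wide as $r$ lies in $A_s$. Domination with $x=w(r)$ gives $h(A'_s)\le h(A_s)$. Symmetrically, $w(B'_s)\le w(B_s)$.

Now start with $R$ and go through the steps. At a horizontal step, cut off a horizontal strip of height $h(r)$ for each rectangle $r$ assigned to it. Treat vertical steps symmetrically. By the two inequalities, the piece left after each step is at least as wide and as high as in the original run. Hence all cuts are possible, each new strip has room for its rectangle, and the last piece has room for $Q$. ∎

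*Proof of Lemma 4.* Take the grid of Lemma 7. Discard the thick items and the items in the strips of sacrificed phases. We form piles and bags from the remaining items, working up the trunk so that those formed below a piece fit robustly into it.

- **Leaf.** The item in a leaf of the trunk, if there is one, forms a pile by itself.

- **Branching node.** We keep its cut.

- **Sacrificed phase and tail.** Let the phase have an outer piece of size $W\times H$ and an inner piece of size $w\times h$. Since $WH>49wh$, we have $H\ge7h$ or $W\ge7w$. By symmetry assume $H\ge7h$. The items in the strips of the tail lie in the $w\times h$ piece, so their area is at most $wh$. Those wider than $w/2$ form a horizontal pile of total height at most $2h$. The others form a bag with a $w\times4h$ box. The inner piece of the whole chain fits into a $w\times h$ rectangle. We stack these three parts in the outer piece of the phase.

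- **Active frame.** Apply Lemma 8 to the horizontal arm $A$, with $W'$ and $W$ its smallest and largest strip widths. If $S_0$ is replaced by any $S_0'\preceq_h S_0$, we still have $S'_0\cup\mathcal B\preceq_h A$. Treat the vertical arm symmetrically. By Lemma 9 and part (2) of Lemma 8, the piles and bags of both arms fit robustly into the outer piece, together with the inner piece.

At the root we obtain a structured solution. There are $O_\varepsilon(1)$ leaves, chains, and active frames, and each contributes $O_\varepsilon(1)$ piles and bags, with computable bounds. The lost profit is at most $(2\varepsilon+\varepsilon+12\varepsilon)p(OPT)$. ∎

## 4 Assigning items into containers

We now prove Lemma 5. Put
$$T=2+2\lceil\log_{1+\varepsilon}(N^3/\varepsilon)\rceil,\qquad k=qT/\varepsilon=O_\varepsilon(\log N).$$

Let $p_{\max}$ be the largest profit. Replace each $p(i)$ by $k\lfloor N^2p(i)/(\varepsilon p_{\max})\rfloor$, and delete the items whose profit becomes zero. The solution $S$ has at most $N^2$ items, and its original profit is at least $p_{\max}$, since a single item is a structured solution. So this rounding costs at most an $\varepsilon$-fraction of the profit of $S$, and $S$ remains structured. It suffices to reach profit $(1-6\varepsilon)p(S)$ with the new profits.

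We guess the integer $P=p(S)/k\le N^4/\varepsilon$ by trying all values. An item is *light* if $p(i)\le\varepsilon P$ and *heavy* otherwise. The solution $S$ has fewer than $k/\varepsilon$ heavy items. Let $S_{\rm light}$ be the set of its light items.

A *container* is a rectangle of one of the following two kinds, or a vertical version of one.

- A *stack container* of *length* $\ell$ and *thickness* $t$ is an $\ell\times t$ rectangle. It admits the light items of width at most $\ell$. The size of an item is its height, and the capacity is $t$.
- A *bag container* has integral parameters $w,\alpha,\beta,\kappa\in[0,N^2]$ with $\alpha<w$. It is a $w\times(\beta+\kappa/(w-\alpha))$ rectangle. It admits the light items of width at most $\alpha$ and height at most $\beta$. The size of an item is its area, and the capacity is $\kappa$.

With rotations, an item is admitted if one of its orientations is, and we use an admitted orientation of least size. Any admitted items whose total size is within the capacity fit into the container in two stages, by stacking or by Lemma 11.

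For a family $\mathcal C$ of containers, let $s_c(i)$ be the size of item $i$ in container $c$. The program $\mathrm{LP}(\mathcal C)$ has a variable $x_{ic}\ge0$ whenever $c$ admits $i$:
$$\max\sum_{i,c}p(i)x_{ic}\quad\text{s.t.}\quad\sum_c x_{ic}\le1\ \ \forall i,\qquad\sum_i s_c(i)x_{ic}\le\mathrm{cap}(c)\ \ \forall c .$$

**Lemma 10.** In time $(nN)^{O_\varepsilon(1)}$ one can list families of at most $2k$ containers each, such that some listed family $\mathcal C$ has the following properties.

1. The containers in $\mathcal C$ and the heavy items of $S$ together fit into $K$.
2. $\mathrm{LP}(\mathcal C)$ has value at least $p(S_{\rm light})-4\varepsilon\,p(S)$.

*Proof.* An item has two *views*. In the first, its *length* is $w(i)$ and its *thickness* is $h(i)$. In the second, these are exchanged. An item in a pile is *used in* the view whose length is its horizontal side, if the pile is horizontal, or its vertical side, if the pile is vertical. Without rotations, horizontal piles use only the first view and vertical piles only the second.

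A *class* $C$ is given by a view and an integral power $\rho_C$ of $1+\varepsilon$. It consists of the light items whose ratio of thickness to profit in that view lies in $[\rho_C,(1+\varepsilon)\rho_C)$. Each light item is in one class per view. The ratios differ by a factor of at most $N^3/\varepsilon$, so at most $T$ classes are nonempty.

Think of a light item $i$ as $p(i)$ *tokens*, each a $1/p(i)$ fraction of it. For each class $C$, order its tokens by non-decreasing length, and let $\lambda_C(z)$ be the length of the token in position $z$.

*The list.* A family is specified by three choices.

- Choose integers $G_C\ge0$ with $\sum_CG_C\le2k$, such that $C$ has at least $G_CP$ tokens. There are at most $\binom{2k+T}{T}\le2^{3k}$ options.
- Choose a multiset of at most $k$ stack containers. Each is horizontal or vertical and has length $\lambda_C(gP)$ and thickness $\rho_CP$, for some $C$ and some integer $1\le g\le G_C$. There are at most $4k$ such containers, and hence at most $\binom{5k}{k}\le2^{5k}$ options.
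- Choose at most $q$ bag containers. There are $N^{O(q)}$ options.

So the list has $N^{O_\varepsilon(1)}$ families. We now construct a good one from $S$.

*Moving tokens forward.* Initially the tokens of $S_{\rm light}$ are *taken*, and all others are *available*. For a pile $j$ and a class $C$, the pair $(j,C)$ *holds* the tokens of those items of $j$ that belong to $C$ and are used in the view of $C$.

As long as some pair $(j,C)$ holds a token that is preceded, in the order of $C$, by an available token, let it release the former and take the latter. The sum of the held positions decreases, so this process stops. Tokens in bags are never moved. At the end, the tokens held by $(j,C)$ correspond bijectively to those it held initially, their *originals*, and no token comes later than its original.

Let $z_C$ be the last position held by any pair $(j,C)$, or $0$ if there is none. The first $z_C$ tokens of $C$ are all taken. At most $kP$ tokens are taken, and each lies in two classes, so $\sum_Cz_C\le2kP$. We choose $G_C=\lfloor z_C/P\rfloor$.

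*Containers for piles.* Split the tokens held by $(j,C)$, in order, into chunks $D_1,\dots,D_m$ of $P$ tokens and a remainder of fewer than $P$ tokens. Let $e_s$ be the last position in $D_s$. For each $s\le m-2$, put $g=\lceil e_s/P\rceil$. Create a stack container in the direction of $j$, with length $\lambda_C(gP)$ and thickness $\rho_CP$, and give it the tokens of $D_s$. We have
$$e_s\le gP<e_s+P\le e_{s+1}\le z_C .$$
In particular $g\le G_C$. At most $k$ containers are created in total, since each receives $P$ taken tokens.

The container admits the items whose tokens lie in $D_s$, and these tokens have total thickness at most $(1+\varepsilon)\rho_CP$. On the other hand, the originals of the tokens in $D_{s+2}$ are all at least as long as the container, and their total thickness is at least $\rho_CP$. Different containers are compared with disjoint sets of originals. Hence pile $j$ dominates the family formed by its containers and its heavy items.

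*Containers for bags.* For a bag of $S$ with parameters $w,\alpha,\beta$ as in Definition 2, create a bag container in the same direction, with $\kappa$ equal to the area of its light items. Give it the tokens of these items. By Definition 2 and Lemma 11, this container and the heavy items of the bag together fit into the box of the bag.

Since $S$ fits robustly into $K$, property (1) follows.

For (2), let $x_{ic}$ be the number of tokens of $i$ given to $c$, divided by $(1+\varepsilon)p(i)$. This is a feasible solution. Each of the at most $qT$ pairs $(j,C)$ leaves fewer than $3P$ of its tokens unassigned, and $3qTP=3\varepsilon\,p(S)$. So the value is at least
$$\frac{p(S_{\rm light})-3\varepsilon\,p(S)}{1+\varepsilon}\ \ge\ p(S_{\rm light})-4\varepsilon\,p(S).\qquad∎$$

*Proof of Lemma 5.* For each guess of $P$ and each listed family $\mathcal C$, do the following.

1. Use Lemma 12 to assign light items to the containers. This loses at most $2k\cdot\varepsilon P$ against $\mathrm{LP}(\mathcal C)$.
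2. Pack each nonempty container. Regard the bounding box of its contents as a new rectangle, a *bundle*, whose profit is that of the contents. Bundles have integral sides.
3. Use Lemma 13 to find a most profitable family of at most $2k/\varepsilon$ bundles and heavy items that fits into $K$.

Output the best packing found. It is feasible, because the bundles consist of disjoint sets of light items. The running time is $(nN)^{O_\varepsilon(1)}$, because $2^{O(k/\varepsilon)}=N^{O_\varepsilon(1)}$.

For the correct $P$ and the family of Lemma 10, all bundles and all heavy items of $S$ fit into $K$ together. They number at most $2k+k/\varepsilon\le2k/\varepsilon$, and their profit is at least
$$p(S)-4\varepsilon\,p(S)-2k\varepsilon P=(1-6\varepsilon)p(S).$$

It remains to count stages. A cut with no rectangle on one side can be omitted, by extending the later cuts across that side. So the rectangles chosen in step 3 are separated by fewer than $2k/\varepsilon$ cuts. A constant number of further stages trims the bundles and separates their items. This gives $O_\varepsilon(\log N)$ stages. ∎

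## A Tools

### A.1 Next-Fit-Decreasing-Height

**Lemma 11** ([5]). A set $J$ of items with widths at most $\alpha<w$ and heights at most $\beta$ has a two-stage packing of width at most $w$ and height at most $\beta+a(J)/(w-\alpha)$.

*Proof.* Place the items in order of non-increasing height on shelves of width $w$, opening a new shelf when the next item does not fit. Let $h_1\ge h_2\ge\dots$ be the shelf heights. Each shelf $s$ but the last is filled to a width above $w-\alpha$ by items of height at least $h_{s+1}$. Hence $(w-\alpha)\sum_{s\ge2}h_s\le a(J)$, and $h_1\le\beta$. ∎

### A.2 Rounding the assignment

**Lemma 12** (cf. [15]). If all admitted items have profit at most $\tau$, then in polynomial time one can find an integral solution of $\mathrm{LP}(\mathcal C)$ that is within $|\mathcal C|\tau$ of the optimum.

*Proof.* Let there be $n'$ light items. Add a slack variable to the constraint of each item, and compute an optimal basic solution. It has at most $n'+|\mathcal C|$ positive variables. Every item has at least one positive variable, counting its slack, so at most $|\mathcal C|$ items have two or more. Drop these items. Every other item is wholly in one container or wholly unassigned. ∎

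### A.3 Packing few rectangles

We use the following result [3, 16]. For $m\ge k\ge2$ one can compute, deterministically and in time $2^{O(k)}m^{O(1)}$, a family of maps $[m]\to[k]$ such that every subset of $[m]$ of size at most $k$ is mapped injectively by one of them. For $m<k$ a single injective map has this property.

**Lemma 13.** Given $m$ rectangles with integral sides and profits, one can find a most profitable family of at most $k$ of them that fits into $K$ in time $2^{O(k)}(mN)^{O(1)}$, with or without rotations.

*Proof.* We add colors to the classical recursion for guillotine cutting. Color the rectangles by each of the maps above in turn. For $w,h\in[N]$ and $Z\subseteq[k]$, let $F(w,h,Z)$ be the largest profit of a family that fits into a $w\times h$ rectangle and has distinct colors, all from $Z$. Since cuts may be assumed integral, $F(w,h,Z)$ is the maximum of

- $0$ and the profit of any single rectangle with a color in $Z$ that fits, in an allowed orientation;
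- $F(x,h,Z')+F(w-x,h,Z\setminus Z')$ over integers $0<x<w$ and $Z'\subseteq Z$;
- $F(w,y,Z')+F(w,h-y,Z\setminus Z')$ over integers $0<y<h$ and $Z'\subseteq Z$.

The table is filled in time $3^k(mN)^{O(1)}$. For a map that is injective on an optimal family, $F(N,N,[k])$ equals the optimum, and backtracking gives the packing. ∎
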